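\documentclass{amsart}
\title{A Normal Complement Theorem for Hopf Algebras via Cyclic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\lact}{\rightharpoonup}
\newcommand{\ract}{\leftharpoonup}

\begin{document}
\begin{abstract}
In Sections 2 and 3 we review the cyclic operators on tensor powers of a module over a finite dimensional Hopf algebra $H$ and prove congruences for their traces. In Section 4 we pass to the limit in these congruences. In Section 5 we deduce the main theorem: if both $H$ and $H^*$ have a group-like element of prime order $\ell$, and $\ell^2$ does not divide $\dim H$, then $H$ or $H^*$ is a semidirect product $R\rtimes \Z/\ell$. The field is arbitrary and $H$ need not be semisimple. In Section 6 we conclude that a Yetter-Drinfel'd Hopf algebra over $\Z/\ell$ of dimension prime to $\ell$ is an ordinary Hopf algebra, and we restrict the order of the antipode. In Section 7 we prove Kaplansky's fifth conjecture in odd dimension and odd characteristic $p$, when $-1$ is a power of $p$ modulo the prime-to-$p$ part of the dimension.
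\end{abstract}
\maketitle

\section{Introduction}

Suppose $H$ is a finite dimensional Hopf algebra over a field $k$, with antipode $S$ and group of group-like elements $G(H)$. For $\xi\in H^*$ and $a\in H$ put $\xi\lact a=\sum a_1\xi(a_2)$ and $a\ract\xi=\sum\xi(a_1)a_2$. Elements $h\in G(H)$ and $\xi\in G(H^*)$ define Hopf automorphisms
\[
\Ad_h(a)=hah^{-1},\qquad \Ad_\xi(a)=\xi^{-1}\lact a\ract\xi .
\]
These are trivial precisely when $h$ is central in $H$, respectively $\xi$ is central in $H^*$. They also govern the antipode, since Radford's formula \cite{Rad76} reads
\begin{equation}
S^4=\Ad_b\circ\Ad_m ,
\label{eq:radford}
\end{equation}
where $b\in G(H)$ and $m\in G(H^*)$ are the distinguished group-like elements. Kadison and Stolin \cite{KS} derive this formula from Frobenius coordinates. They go on to study how the dimension of $H$ limits the orders of group-like elements and of $S$, and when separability forces $S^2=\Id$.

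For example, let $\ell$ be a prime. A Taft algebra of dimension $\ell^2$ and its dual each have a noncentral group-like element of order $\ell$, and $S^2$ has order $\ell$. Our main theorem shows that such a pair of elements always forces a factor $\ell^2$ in the dimension.

\begin{theorem}
Let $H$ be a finite dimensional Hopf algebra over any field, and $\ell$ a prime such that $\ell^2\nmid\dim H$. If $h\in G(H)$ and $\beta\in G(H^*)$ have order $\ell$, then $h$ is central in $H$ or $\beta$ is central in $H^*$. Consequently $H$ or $H^*$ is a semidirect product $R\rtimes\Z/\ell$, where $R$ is a Hopf subalgebra of dimension prime to $\ell$.
\label{th-main}
\end{theorem}

In terms of Radford's biproduct \cite{Rad85}, the theorem says that a Yetter-Drinfel'd Hopf algebra over $\Z/\ell$ of dimension prime to $\ell$ has trivial action or trivial coaction. The closest earlier work is that of Sommerh\"auser. He proved triviality of the braiding for cocommutative cosemisimple Yetter-Drinfel'd Hopf algebras over $\Z/\ell$ \cite{So02}, and for commutative semisimple ones over abelian groups of coprime order \cite{So16}. For groups of prime order we remove the (co)commutativity and the (co)semisimplicity hypotheses. The case $\ell=2$ shows that every Hopf superalgebra of odd dimension is purely even; for the classification in dimension at most $10$ see \cite{SSW}.

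Theorem~\ref{th-main} bears on the question whether complex Hopf algebras of square-free dimension are semisimple. This was recently proved in dimension $pq$ \cite{ZLY} and in the quasitriangular case \cite{BYZ}. We obtain it whenever $|G(H)|=|G(H^*)|$, and show that these two orders are coprime in a minimal counterexample.

Our second theorem concerns Kaplansky's fifth conjecture, that a semisimple Hopf algebra has $S^2=\Id$. Larson and Radford proved it in characteristic zero \cite{LR}. Etingof and Gelaki proved it in characteristic $p$ if $H$ is also cosemisimple, or if $p>N^{\varphi(N)/2}$, where $N=\dim H>2$ and $\varphi$ is Euler's function \cite{EG}. The condition below allows $p$ to be small, and to divide $N$.

\begin{theorem}
Let $H$ be a semisimple Hopf algebra of dimension $p^aN'$ over a field of odd characteristic $p\nmid N'$. Suppose that $-1$ is a power of $p$ modulo $2N'$. Then $H^*$ is unimodular and $S^4=\Id$. If moreover $N'$ is odd, then $S^2=\Id$.
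\label{th-kap}
\end{theorem}

We do not settle Kaplansky's conjecture or the square-free question in full.

The plan of the paper is the following. Section 2 recalls the cyclic operator of Connes and Moscovici \cite{CM}, whose traces are generalized Frobenius-Schur indicators \cite{KSZ,NS}. Congruences between indicators and dimensions modulo a prime were used in \cite{KSZ} to prove Cauchy's theorem for semisimple Hopf algebras. In Section 3 we obtain congruences modulo high powers of a prime, without semisimplicity. In Section 4 they yield exact statements about the inverse of a graded dimension. In Section 5 we combine these with an inequality for norms to prove Theorem~\ref{th-main}. Section 6 collects consequences, and Section 7 contains the proof of Theorem~\ref{th-kap}.

\section{A brief review of cyclic operators}

Extending scalars, we assume that $k$ is algebraically closed unless otherwise stated. Hopf algebras and modules are finite dimensional. We fix an embedding of the group of roots of unity of $k$ in $\mathbb{C}^\times$ and treat it as an inclusion. For an operator $u$ of finite order, $\tr u\in\mathbb{C}$ denotes the sum of its eigenvalues, counted with algebraic multiplicity. In positive characteristic this is the Brauer trace. If $x$ is a group element of finite order, $x_\ell$ denotes its $\ell$-primary part.

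We use the Nichols-Zoeller theorem \cite{NZ} in the following form. If $K$ is a Hopf subalgebra of $H$ and $V\subseteq H$ is a left coideal with $KV\subseteq V$, then $V$ is a free $K$-module. In particular $|G(H)|$ divides $\dim H$, and Hopf subalgebras of a semisimple Hopf algebra are semisimple. By Equation~\ref{eq:radford}, $S$ has finite order. The elements $b$ and $m$ are fixed by all Hopf automorphisms, so they are central in $G(H)$ and $G(H^*)$, respectively.

A \emph{pair in involution} $(\xi,s)$ consists of $\xi\in G(H^*)$ and $s\in G(H)$ with
\[
\Ad_s=S^2\circ\Ad_\xi .
\]
We do not require $\xi(s)=1$. Fix such a pair, and let $k_\xi$ be the one-dimensional module given by $\xi$. For a module $X$ and $d\geq1$ put
\[
M_d(X)=\Hom_H(X^{\otimes d},k_\xi),\qquad
(\delta f)(x_1,\ldots,x_d)=f(x_2,\ldots,x_d,sx_1).
\]

\begin{lemma}
The operator $\delta$ preserves $M_d(X)$, and $\delta^d=\xi(s)\Id$. On $M_{dj}(X)=M_d(X^{\otimes j})$, the operator attached to $X^{\otimes j}$ is $\delta^j$.
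\label{lem-delta}
\end{lemma}
\begin{proof}
Let $Y=X^{\otimes(d-1)}$. An $H$-linear map $f:Y\otimes X\to k_\xi$ satisfies $f(ay,x)=\sum\xi(a_1)f(y,S(a_2)x)$. Since $sa=\sum\xi(a_1)S^2(a_2)\xi^{-1}(a_3)s$, we have
\[
\sum\xi(a_2)S(a_3)sa_1=\sum\xi(a_1)S(a_3)S^2(a_2)s=\xi(a)s .
\]
Hence $\sum f(a_2y,sa_1x)=\xi(a)f(y,sx)$, so that $\delta f$ is $H$-linear. The other claims follow from
\[
(\delta^jf)(x_1,\ldots,x_d)=f(x_{j+1},\ldots,x_d,sx_1,\ldots,sx_j)\qquad(j\leq d),
\]
since $s$ is group-like.
\end{proof}

We write $\nu_d(X)=\tr(\delta|_{M_d(X)})$. This is an algebraic integer.

\begin{lemma}
Suppose $d\neq0$ in $k$.
\begin{enumerate}
\item $\nu_d(X\oplus X')=\nu_d(X)+\nu_d(X')$.
\item Let $\gamma\in G(H^*)$ and $t\in G(H)$ satisfy $\Ad_t=\Ad_\gamma$, $ts=st$, $t^d=1$ and $\gamma^d=\epsilon$. Then
\[
\nu_d(k_\gamma\otimes X)=\gamma(s)\xi(t)\,\nu_d(X).
\]
\end{enumerate}
\label{lem-nu}
\end{lemma}
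\begin{proof}
(1) The space $M_d(X\oplus X')$ is a direct sum indexed by words of length $d$ in $X,X'$, and $\delta$ rotates the words. On the sum over an orbit of length $j>1$, the operator $\delta$ is conjugate to $\omega\delta$, with $\omega$ a primitive $j$-th root of unity. So only the two constant words contribute to $\tr\delta$.

(2) Since $t(\gamma\lact a)t^{-1}=a\ract\gamma$, the map $x\mapsto tx$ is an isomorphism $X\otimes k_\gamma\to k_\gamma\otimes X$. Moving all factors $k_\gamma$ to the left gives an isomorphism
\[
\Phi=t^{-1}\otimes t^{-2}\otimes\cdots\otimes t^{-d}:(k_\gamma\otimes X)^{\otimes d}\to X^{\otimes d}.
\]
For $f\in M_d(X)$ we compute
\begin{align*}
\delta(f\Phi)(x_1,\ldots,x_d)&=\gamma(s)f(t^{-1}x_2,\ldots,t^{-(d-1)}x_d,sx_1)\\
&=\gamma(s)\xi(t)f(t^{-2}x_2,\ldots,t^{-d}x_d,st^{-1}x_1).
\end{align*}
Thus $\delta(f\Phi)=\gamma(s)\xi(t)\,(\delta f)\Phi$.
\end{proof}

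\section{Congruences for tensor powers}

The operators $\delta$ on all tensor powers of $X$ are defined over a single finitely generated field. Such a field has only finitely many roots of unity, so eigenvalues of large order come in large Galois orbits.

\begin{prop}
Let $(\xi,s)$ be a pair in involution, $X$ a module, and $r$ a prime different from the characteristic of $k$. As $a\to\infty$, the following hold in the $r$-adic topology.
\begin{enumerate}
\item If $\xi(s)\neq1$ has $r$-power order, then $\dim M_{r^a}(X)\to0$.
\item If $\xi(s)=1$ and $d$ is a power of $r$, then
\[
\nu_d(X^{\otimes r^a})-\dim M_{dr^a}(X)\to0\quad\text{in }\Z[e^{2\pi i/d}].
\]
\end{enumerate}
\label{prop-cong}
\end{prop}
\begin{proof}
Choose a finitely generated subfield $k_0\subseteq k$ over which $H$, $X$, $\xi$ and $s$ are defined. We may assume that it contains the $r^2$-th roots of unity, and in case (2) the $d$-th roots of unity. Let $r^C$ be the number of roots of unity of $r$-power order in $k_0$. By Kummer theory, a root of unity of order $r^j$ with $j\geq C$ has degree $r^{j-C}$ over $k_0$.

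Let $\omega\neq1$ be a root of unity of $r$-power order in $k_0$, and let $a\geq C$. The solutions of $z^{r^a}=\omega$ form a Galois stable set, and each has $r$-power order greater than $r^a$. So this set is a union of Galois orbits of lengths divisible by $r^{a-C}$. On every $M_j(X)$ the characteristic polynomial of $\delta$ has coefficients in $k_0$, so conjugate eigenvalues have equal multiplicities. Therefore the multiplicity of $\omega$ as an eigenvalue of $\delta^{r^a}$ is divisible by $r^{a-C}$.

For (1), apply this to $M_{r^a}(X)$, on which $\delta^{r^a}=\xi(s)\Id$. For (2), apply it to $M_{dr^a}(X)$. By Lemma~\ref{lem-delta}, the eigenvalues of $\delta^{r^a}$ on this space are $d$-th roots of unity and their sum is $\nu_d(X^{\otimes r^a})$. Each eigenvalue other than $1$ has multiplicity divisible by $r^{a-C}$.
\end{proof}

\section{Split abelian Sylow subgroups}

In this section $\ell$ is a prime different from the characteristic of $k$.

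\begin{definition}
A \emph{split Sylow datum} on a Hopf algebra $H$ consists of
\begin{enumerate}
\item an abelian $\ell$-subgroup $T\subseteq G(H)$ such that $n=\dim H/|T|$ is prime to $\ell$;
\item an element $g\in G(H)$, commuting with $T$, such that $S^2=\Ad_g$;
\item a subgroup $\Gamma\subseteq G(H^*)$ which restricts isomorphically onto the character group of $T$;
\item a homomorphism $\Gamma\to T$, $\gamma\mapsto t_\gamma$, with $\Ad_{t_\gamma}=\Ad_\gamma$.
\end{enumerate}
\end{definition}

Fix such a datum. For every $\xi\in\Gamma$ the pair $(\xi,gt_\xi)$ is in involution. We define a root of unity $\theta(\xi)$ of $\ell$-power order and a character $\lambda_\xi$ of $\Gamma$ by
\begin{equation}
\theta(\xi)=\xi(gt_\xi),\qquad \lambda_\xi(\gamma)=\gamma(gt_\xi)\,\xi(t_\gamma).
\label{eq:theta}
\end{equation}
We write elements of $\Q[\Gamma]$ as $y=\sum y_\gamma\gamma$, and extend characters of $\Gamma$ linearly to $\Q[\Gamma]$. For a module $X$, let $\ch X\in\NN[\Gamma]$ be the character of its restriction to $T$. Put
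\[
P=H\otimes_{kT}k,\qquad c=\ch P,\qquad yP=\bigoplus_\gamma(k_\gamma\otimes P)^{\oplus y_\gamma}\quad(y\in\NN[\Gamma]).
\]
Let $\Gamma_0$ be the subgroup generated by the support of $c$.

\begin{lemma}
\mbox{}
\begin{enumerate}
\item $X\otimes yP\cong(y\ch X)P$, and $\dim\Hom_H(yP,k_\xi)=y_\xi$.
\item $\sum c_\gamma=n$ and $c_\epsilon>0$. An element $t\in T$ is central in $H$ if and only if $\gamma(t)=1$ for all $\gamma\in\Gamma_0$.
\item $c$ has an inverse $\phi$ in $\Z_{(\ell)}[\Gamma]$, and the support of $\phi$ generates $\Gamma_0$.
\end{enumerate}
\label{lem-P}
\end{lemma}
\begin{proof}
(1) For a $T$-module $V$, the map $a\otimes(x\otimes v)\mapsto\sum a_1x\otimes(a_2\otimes v)$ is an isomorphism $H\otimes_{kT}(X\otimes V)\to X\otimes(H\otimes_{kT}V)$. Hence $yP$ is induced from the $T$-module with character $y$, and both claims follow.

(2) The group $\Gamma$ acts on $H$ by the algebra automorphisms $a\mapsto\gamma\lact a$. Let $R$ be the fixed subalgebra. Every character of $\Gamma$ is the weight of a unique element of $T$, so $H=\bigoplus_{t\in T}Rt$. Thus $P$ is isomorphic as a $T$-module to $R$ under conjugation. This gives all three claims.

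(3) The ring $\Z_{(\ell)}[\Gamma]$ is local and $n$ is prime to $\ell$, so $c$ is a unit. The inverse of a unit supported on a subgroup is supported on the same subgroup.
\end{proof}

One may think of $\phi P$ as an $\ell$-adic idempotent for the tensor product. It is a limit of tensor powers, and so Proposition~\ref{prop-cong} gives equalities for it.

\begin{prop}
Let $\xi\in\Gamma$.
\begin{enumerate}
\item If $\theta(\xi)\neq1$, then $\phi_\xi=0$.
\item $\phi_\xi\,\lambda_\xi(c)$ is an algebraic integer.
\item If $\lambda,\lambda'$ are Galois conjugate characters of $\Gamma$, then $\lambda'(c)/\lambda(c)$ is an algebraic integer.
\end{enumerate}
\label{prop-key}
\end{prop}

Item (3) is an analogue of Ostrik's theorem that the formal codegrees of a fusion category are $d$-numbers \cite{Os}.

\begin{proof}
Choose $y\in\NN[\Gamma]$ with $u:=yc\equiv1$ modulo $\ell$, and let $X=yP$. By Lemma~\ref{lem-P},
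\begin{equation}
X^{\otimes j}\cong(u^j\phi)P\qquad(j\geq1).
\label{eq:power}
\end{equation}
Moreover $u^{\ell^a}\to1$ $\ell$-adically. We use the pair $(\xi,gt_\xi)$, for which
\[
\dim M_{\ell^a}(X)=(u^{\ell^a}\phi)_\xi\to\phi_\xi .
\]
Item (1) now follows from Proposition~\ref{prop-cong}(1).

For (2) we may assume $\theta(\xi)=1$. Let $d=|T|$. By Lemma~\ref{lem-nu}, $\nu_d(zP)=\lambda_\xi(z)\nu_d(P)$ for all $z\in\NN[\Gamma]$. Proposition~\ref{prop-cong}(2) then reads
\[
\lambda_\xi(u^{\ell^a}\phi)\,\nu_d(P)-(u^{d\ell^a}\phi)_\xi\to0 .
\]
In the limit $\lambda_\xi(\phi)\nu_d(P)=\phi_\xi$. Hence $\phi_\xi\lambda_\xi(c)=\nu_d(P)$, an algebraic integer.

For (3), let $r$ be a prime different from $\ell$ and from the characteristic, and not dividing any denominator of $\phi$. We now use the pair $(\epsilon,g)$. Let $\nu:\Q[\Gamma]\to\Q(e^{2\pi i/r})$ be the linear map with $\nu(z)=\nu_r(zP)$ for $z\in\NN[\Gamma]$. Given $\gamma\in\Gamma$, choose $y\in\NN[\Gamma]$ with $u:=yc\equiv\gamma$ modulo $r$. Equation~\ref{eq:power} holds for $X=yP$, so that
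\[
\nu(u^{r^a}\phi)-(u^{r^{a+1}}\phi)_\epsilon\to0
\]
$r$-adically. Along the integers $a$ with $r^a\equiv1$ modulo $|T|$ we have $u^{r^a}\to\gamma$. Hence $\nu(\gamma\phi)=(\gamma^r\phi)_\epsilon$ for every $\gamma$. Put $c^{[r]}=\sum c_\gamma\gamma^r$. By linearity,
\[
(\gamma^rc^{[r]}\phi)_\epsilon=\nu(\gamma c\phi)=\nu_r(k_\gamma\otimes P).
\]
The left side is rational and the right side is integral. As $\gamma^r$ runs through $\Gamma$, we get $c^{[r]}\phi\in\Z[\Gamma]$. So $\lambda^r(c)/\lambda(c)$ is integral. By Dirichlet's theorem we can choose $r$ with $\lambda^r=\lambda'$.
\end{proof}

The simplest split Sylow datum gives a lemma needed in Section 7.

\begin{lemma}
If $H$ is a Hopf algebra and $\ell\nmid\dim H$, then $S^2$ has order prime to $\ell$.
\label{lem-coprime}
\end{lemma}
\begin{proof}
Form $H\rtimes\langle g\rangle$, where $g$ is group-like, acts as $S^2$, and has the same order as $S^2$. Take $T=\langle g_\ell\rangle$ and $t_\gamma=1$. Let $\Gamma$ consist of the characters of $\langle g\rangle$ of $\ell$-power order, extended by $\epsilon$ on $H$. Then $\theta(\gamma)=\gamma(g)$, so $\Gamma_0$ is trivial by Proposition~\ref{prop-key}(1). Thus $g_\ell$ is central.
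\end{proof}

\section{Central group-like elements}

In this section we prove Theorem~\ref{th-main}. Let $\zeta$ be a primitive complex $\ell$-th root of unity, and $\Nm$ the absolute value of the norm from $\Q(\zeta)$ to $\Q$. Thus $\Nm(1-\zeta)=\ell$.

\begin{lemma}
Let $(w_j)_{j\in\Z/\ell}$ be nonnegative rational numbers with sum $1$, at least two of them nonzero, and let $z=\sum w_j\zeta^j$. Then all conjugates of $z$ have modulus less than $1$, and $0<\Nm(1-z)<\ell$.
\label{lem-norm}
\end{lemma}
\begin{proof}
Only the last inequality needs proof. The stochastic circulant matrix $W=(w_{j-i})$ has as eigenvalues $1$ and the $\ell-1$ conjugates of $z$. So the norm of $1-z$ is the sum of the principal minors of $1-W$ of size $\ell-1$. These minors are all equal. Hence the norm is $\ell\det(1-Q)$, where $Q$ is obtained from $W$ by deleting row and column $0$.

The state $0$ can be reached from every state, so $Q$ has spectral radius less than $1$, and
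\[
\det(1-Q)=\exp\Bigl(-\sum_{j\geq1}\mathrm{Tr}(Q^j)/j\Bigr).
\]
It remains to find a closed path of positive weight avoiding $0$. If $w_0>0$, there is a loop. Otherwise take distinct nonzero $a,a'$ with $w_aw_{a'}>0$. Then $a'=-ja$ with $1\leq j\leq\ell-2$, and $a,2a,\ldots,(j+1)a,a$ is such a path.
\end{proof}

\begin{lemma}
Under the hypotheses of Theorem~\ref{th-main}, $\beta(h)\neq1$. In particular $\ell$ is not the characteristic of $k$.
\label{lem-pair}
\end{lemma}
\begin{proof}
Let $R=\{a\in H:\beta\lact a=a\}$, a left coideal subalgebra. Since $H^*$ is free over $k\langle\beta\rangle$, so is its dual $H$, and $\dim R=\dim H/\ell$. If $\beta(h)=1$, then $h\in R$, and $R$ is free over $k\langle h\rangle$. This would give $\ell^2\mid\dim H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Put $\zeta=\beta(h)$. We first embed $H$ in a Hopf algebra with a split Sylow datum. Let $G=\langle h'\rangle\times\langle g\rangle$, where $h'$ has order $\ell$ and $g$ has the order of $S^2$. Let $h'$ act on $H$ by $\Ad_\beta$ and $g$ by $S^2$. These Hopf automorphisms commute, and they fix $h$ and $\beta$. Form $\tilde H=H\rtimes G$, with the elements of $G$ group-like, and put
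\[
T=\langle h\rangle\times\langle h'\rangle\times\langle g_\ell\rangle .
\]
Let $\Gamma$ consist of the characters of $\tilde H$ that restrict to a power of $\beta$ on $H$ and to a character of $\ell$-power order on $G$. An element $\gamma\in\Gamma$ is determined by the coordinates $i(\gamma),j(\gamma)\in\Z/\ell$ and $e(\gamma)$ defined by
\[
\gamma(h)=\zeta^{i(\gamma)},\qquad\gamma(h')=\zeta^{j(\gamma)},\qquad e(\gamma)=\gamma(g)=\gamma(g_\ell).
\]
With $t_\gamma=h'^{\,i(\gamma)}$ we obtain a split Sylow datum on $\tilde H$, because $\ell^2\nmid\dim H$. Equations~\ref{eq:theta} become
\begin{equation}
\theta(\xi)=e(\xi)\zeta^{i(\xi)j(\xi)},\qquad
\lambda_\xi(\gamma)=e(\gamma)\zeta^{i(\xi)j(\gamma)+j(\xi)i(\gamma)} .
\label{eq:coords}
\end{equation}
If $i$ vanishes on $\Gamma_0$, then $h$ is central by Lemma~\ref{lem-P}(2). If $j$ vanishes on $\Gamma_0$, then $h'$ is central in $\tilde H$, and so $\beta$ is central in $H^*$. We must show that one of these cases occurs.

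Put $x=n\phi$. Then $\sum x_\xi=1$, and $\lambda(x)=n/\lambda(c)$ for every character $\lambda$ of $\Gamma$. Proposition~\ref{prop-key}(2) says that
\begin{equation}
x_\xi/\lambda_\xi(x)\ \text{ is an algebraic integer for all }\xi\in\Gamma .
\label{eq:int}
\end{equation}

\emph{The case $\ell$ odd.} The element $b_\ell$ commutes with $h$, and $\ell^2\nmid|G(H)|$, so $b_\ell\in\langle h\rangle$. Likewise $m_\ell\in\langle\beta\rangle$. By Equation~\ref{eq:radford} there are $u,v\in\Z/\ell$ with $(S^2)_\ell=\Ad_h^u\Ad_\beta^v$ on $H$. Then $g_\ell h^{-u}h'^{-v}$ is central in $\tilde H$, so $e=\zeta^{ui+vj}$ on $\Gamma_0$. Put $I=i+v$ and $J=j+u$. For $\xi,\gamma\in\Gamma_0$, Equations~\ref{eq:coords} take the form
\[
\theta(\xi)=\zeta^{I(\xi)J(\xi)-uv},\qquad\lambda_\xi(\gamma)=\zeta^{J(\xi)i(\gamma)+I(\xi)j(\gamma)} .
\]
By Proposition~\ref{prop-key}(1), $x$ is supported on the conic $IJ=uv$.

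Suppose that neither $i$ nor $j$ vanishes on $\Gamma_0$. As $c_\epsilon>0$, neither is constant on the support of $c$. Define
\[
A=\sum_\xi x_\xi\zeta^{I(\xi)},\qquad B=\sum_\xi x_\xi\zeta^{J(\xi)} .
\]
Then $A^{-1}=\sum_\gamma(c_\gamma/n)\zeta^{i(\gamma)-v}$, and similarly for $B^{-1}$. Lemma~\ref{lem-norm} applies to both inverses and gives
\begin{equation}
0<\Nm(A-1)<\ell\Nm(A),\qquad 0<\Nm(B-1)<\ell\Nm(B).
\label{eq:ineq}
\end{equation}

Assume first that $uv\neq0$. Then $I\neq0$ on the support of $x$, so the sum of the $\ell-1$ conjugates $A'$ of $A$ is $-\sum x_\xi=-1$. Each $A'/A$ is integral by Proposition~\ref{prop-key}(3). So $A^{-1}=-\sum A'/A$ is a nonzero algebraic integer. But all its conjugates have modulus less than $1$, a contradiction.

Assume next that $uv=0$. If $x_\xi\neq0$ and $I(\xi)\neq0$, then $J(\xi)=0$. Hence $\lambda_\xi(x)$ is a conjugate of $B$ times a power of $\zeta$. Since $x_\xi$ is rational, (\ref{eq:int}) gives $x_\xi\in B\,\Z[\zeta]$. Therefore
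\[
A-1=\sum_{I(\xi)\neq0}x_\xi(\zeta^{I(\xi)}-1)\in(1-\zeta)B\,\Z[\zeta].
\]
As $A\neq1$, it follows that $\Nm(A-1)\geq\ell\Nm(B)$. With (\ref{eq:ineq}) we get $\Nm(B)<\Nm(A)$. Exchanging $I$ and $J$ gives $\Nm(A)<\Nm(B)$, again a contradiction.

\emph{The case $\ell=2$.} By Proposition~\ref{prop-key}(1), $e=(-1)^{ij}$ on the support of $x$. So $x$ has at most four nonzero coefficients $x_{ij}$, indexed by $i,j\in\{0,1\}$. We put $x_{11}=0$ if $g$ has odd order. Let $\lambda_{ij}$ be the character $\gamma\mapsto e(\gamma)(-1)^{i\,j(\gamma)+j\,i(\gamma)}$. Using $\sum x_{ij}=1$ we find
\begin{align*}
\lambda_{00}(x)&=1-2x_{11},&\lambda_{11}(x)&=2x_{00}-1,\\
\lambda_{10}(x)&=1-2x_{01},&\lambda_{01}(x)&=1-2x_{10}.
\end{align*}
Each of these rational numbers has the form $n/\lambda(c)$. So it has modulus at least $1$, and it differs from $-1$ because $c_\epsilon>0$. It follows that
\[
|1-2x_{ij}|>|x_{ij}|\quad\text{for }(i,j)\neq(0,0),\qquad |2x_{00}-1|\geq|x_{00}|>0 .
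\]
By (\ref{eq:int}), $|x_{ij}|\geq|\lambda_{ij}(x)|$ whenever $x_{ij}\neq0$. If $x_{11}\neq0$, we get $|x_{00}|>|x_{11}|\geq|x_{00}|$. If $x_{10}x_{01}\neq0$, we get $|x_{10}|>|x_{01}|>|x_{10}|$. Hence $x_{11}=x_{10}x_{01}=0$, and $i$ or $j$ vanishes on $\Gamma_0$. We note for later use that $e=1$ on $\Gamma_0$, so that $S^2$ has odd order.

Finally, suppose $\beta$ is central. The subalgebra $R$ in the proof of Lemma~\ref{lem-pair} is then a left and a right coideal, hence a Hopf subalgebra. It is stable under $\Ad_h$, and $H=\bigoplus_jRh^j$ is the eigenspace decomposition for $\beta$. So $H=R\rtimes\langle h\rangle$, and this decomposition is defined over the original field. If $h$ is central, the same argument applies to $H^*$.
\end{proof}

\section{Some consequences}

We begin with the form of the theorem that extends \cite{So02}.

\begin{corollary}
Let $C$ be a cyclic group of square-free order invertible in $k$. Let $R$ be a Yetter-Drinfel'd Hopf algebra over $C$ of dimension prime to $|C|$. Then the braiding of $R$ is the flip, so $R$ is an ordinary Hopf algebra. If $|C|$ is prime, the action or the coaction of $C$ is trivial.
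\label{cor-yd}
\end{corollary}
\begin{proof}
Let $H=R\#kC$ be the biproduct. For a prime $\ell$ dividing $|C|$, take $h\in C$ and a character $\beta$ of $C$, both of order $\ell$, and pull $\beta$ back to $H$. On $R$, the automorphism $\Ad_h$ is the action of $h$, while $\Ad_\beta$ multiplies an element of degree $y\in C$ by $\beta(y)$. By Theorem~\ref{th-main}, the $\ell$-primary part of the action or of the coaction is trivial. This holds for every $\ell$, so every degree that occurs in $R$ acts trivially on $R$.
\end{proof}

A Hopf superalgebra is a Yetter-Drinfel'd Hopf algebra over $\Z/2$ whose action and coaction are both given by the parity. This yields the next corollary.

\begin{corollary}
In characteristic different from $2$, a Hopf superalgebra of odd dimension has zero odd part.
\end{corollary}

We return to the orders of $b$, $m$ and $S$.

\begin{corollary}
Suppose a prime $\ell$ divides both $|G(H)|$ and $|G(H^*)|$, and $\ell^2\nmid\dim H$. Then $S^2$ has order prime to $\ell$, and so does at least one of $b$ and $m$. In particular, if a prime divides the orders of both $b$ and $m$, its square divides $\dim H$.
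\label{cor-order}
\end{corollary}
\begin{proof}
Choose $h$ and $\beta$ of order $\ell$. By duality we may assume that $h$ is central. For a nonzero right integral $t$ we have $m(h)t=ht=th=t$, so $m(h)=1$. Since $m_\ell\in\langle\beta\rangle$ and $\beta(h)\neq1$, it follows that $m_\ell=\epsilon$. Also $b_\ell\in\langle h\rangle$ is central. By Equation~\ref{eq:radford}, $S^4$ has order prime to $\ell$. This suffices for odd $\ell$. For $\ell=2$ the claim about $S^2$ was noted in the proof of Theorem~\ref{th-main}.
\end{proof}

\begin{corollary}
Let $H$ be a complex Hopf algebra of square-free dimension.
\begin{enumerate}
\item If $|G(H)|=|G(H^*)|$, for example if $H$ is self-dual, then $H$ is semisimple.
\item If $H$ is not semisimple and has the least square-free dimension for which this occurs, then $|G(H)|$ and $|G(H^*)|$ are coprime.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) By Equation~\ref{eq:radford}, a prime dividing the order of $S^4$ divides $|G(H)|=|G(H^*)|$. Corollary~\ref{cor-order} then gives $S^4=\Id$. A nonsemisimple complex Hopf algebra with $S^4=\Id$ has dimension divisible by $4$ (see \cite[Lemma 3.2]{BYZ}).

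(2) Otherwise we may assume, by Theorem~\ref{th-main} and duality, that $H=R\rtimes\Z/\ell$; here we use that $H$ is semisimple if and only if $H^*$ is \cite{LR}. By minimality $R$ is semisimple. Then so is $H$, by Maschke's averaging argument.
\end{proof}

The main theorem also holds in the setting of \cite{KS}.

\begin{corollary}
Let $K$ be a commutative ring with connected spectrum in which $\ell$ is invertible. Let $H$ be a finite projective Hopf algebra over $K$ of rank not divisible by $\ell^2$. If $h\in G(H)$ and $\beta\in G(H^*)$ have order $\ell$, then one of them is central.
\end{corollary}
\begin{proof}
Fix a maximal ideal of $K$. If $u$ is an operator on $H$ with $u^\ell=\Id$, the image of the idempotent $\Id-\ell^{-1}\sum_{j=0}^{\ell-1}u^j$ is projective of constant rank. So $u=\Id$ if and only if this holds over the residue field. Applied to $a\mapsto ha$ and $a\mapsto\beta\lact a$, this shows that $h$ and $\beta$ keep their order under reduction. Now use Theorem~\ref{th-main} over the residue field, and apply the same remark to $\Ad_h$ and $\Ad_\beta$.
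\end{proof}

\section{The antipode of a semisimple Hopf algebra}

Let $k$ have characteristic $p>0$. Given an automorphism $\tau$ of an algebra $A$, call $f\in A^*$ a \emph{$\tau$-trace} if $f(xy)=f(\tau(y)x)$ for all $x,y\in A$. A Frobenius homomorphism is a $\tau$-trace for exactly one $\tau$, its Nakayama automorphism.

The next lemma is a twisted form of the additivity of $p$-th powers modulo commutators, which Zalesskii used for group algebras \cite{Za}. The congruence in Theorem~\ref{th-kap} is Turyn's self-conjugacy condition from the theory of difference sets \cite{Tu}.

\begin{lemma}
Let $f$ be an $\eta$-trace on $A$ with $f(1)=1$. If $\eta^{q+1}=\Id$ for a power $q$ of $p$, then there is an $\eta^{-1}$-trace $f'$ with $f'(1)=1$.
\label{lem-trace}
\end{lemma}
\begin{proof}
Put $\tau=\eta^{-1}$, so that $\tau^q=\eta$ and $f\circ\tau=f$. The multilinear form
\[
F(x_1,\ldots,x_q)=f\bigl(\tau^{q-1}(x_1)\,\tau^{q-2}(x_2)\cdots x_q\bigr)
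\]
is invariant under cyclic permutations, as one sees by moving $x_q$ to the front and applying $\tau^{-1}$. In the expansion of $F(x+y,\ldots,x+y)$, the mixed terms fall into orbits of lengths divisible by $p$. Hence $f'(x)=F(x,\ldots,x)^{1/q}$ is $k$-linear, and $f'(1)=1$. Moving the last factor to the front once more,
\begin{align*}
f'(xy)^q&=f\bigl(\tau^{q-1}(x)\tau^{q-1}(y)\cdots\tau(x)\tau(y)\,xy\bigr)\\
&=f\bigl(\tau^{q}(y)\tau^{q-1}(x)\cdots\tau(y)x\bigr)=f'(\tau(y)x)^q .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-kap}]
We exchange $H$ and $H^*$. Thus we assume that $H^*$ is semisimple, and first prove that $m=\epsilon$. There is a right integral $f\in H^*$ with $f(1)=1$, and $b=1$ because $H^*$ is unimodular. By \cite[Section 4]{KS}, $f$ is a Frobenius homomorphism with Nakayama automorphism $\eta(a)=S^2(a\ract m^{-1})$. Since $S^4=\Ad_m$, we also have
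\[
\eta^{-1}(a)=S^2(m\lact a),\qquad \eta^2(a)=m^{-1}\lact a\ract m^{-1}.
\]
The Hopf subalgebra $k\langle m\rangle$ of $H^*$ is semisimple, so the order of $m$ divides $N'$. Hence $\eta^{2N'}=\Id$. By hypothesis $2N'$ divides $q+1$ for some power $q$ of $p$, and Lemma~\ref{lem-trace} provides an $\eta^{-1}$-trace $f'$ with $f'(1)=1$.

As $f$ is a right integral, $f(a)=\sum f(a_1)f'(a_2)$ for all $a\in H$. Moreover
\[
\sum\eta(y_1)\otimes\eta^{-1}(y_2)=\Delta\bigl(S^2(m\lact y\ract m^{-1})\bigr)=\Delta(S^{-2}y).
\]
Therefore
\[
f(xy)=\sum f(x_1y_1)f'(x_2y_2)=\sum f\bigl(\eta(y_1)x_1\bigr)f'\bigl(\eta^{-1}(y_2)x_2\bigr)=f\bigl(S^{-2}(y)x\bigr).
\]
It follows that $\eta=S^{-2}$. Comparing with the formula for $\eta^{-1}$ gives $m=\epsilon$. So $H$ is unimodular and $S^4=\Id$.

If $N'$ is odd, then $\dim H$ is odd. By Lemma~\ref{lem-coprime} with $\ell=2$, the order of $S^2$ is odd, whence $S^2=\Id$.
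\end{proof}

For example, let $p$ and $\ell$ be distinct odd primes such that $p$ has even order modulo $\ell$. The group of units modulo $2\ell^j$ is cyclic, so $-1$ is a power of $p$ in it. Kaplansky's fifth conjecture therefore holds in characteristic $p$ in all dimensions $p^a\ell^j$.

\end{document}
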